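\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,esint}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\H{\mathcal{H}}
\def\D{\mathcal{D}}
\DeclareMathOperator{\Fav}{Fav}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{rmk}{Remark}

\begin{document}
\title{On the sharp stability of sets of maximal Favard length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among $d$-dimensional subsets of $\R^n$ of given measure, flat sets have the largest mean projection.
We show that a subset of the unit ball that misses the maximum by $\delta$ lies on an
$\eps$-Lipschitz graph up to measure $\eps$, with $\eps=C\delta^{1/5}$ if $d=1$ and
$\eps=C\delta^{1/6}$ if $d\geq2$. Both exponents are optimal.
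The earlier result was planar and had exponent $1/70$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
This paper concerns the stability of the inequality
\[
\Fav(E)\coloneqq\int_{G(n,d)}\H^d(\pi_VE)\,d\gamma(V)\leq\kappa\,\H^d(E),
\]
valid for $\H^d$-measurable sets $E\subset\R^n$ of finite measure.
Here $1\leq d<n$, $\gamma$ is the invariant probability measure on the Grassmannian $G(n,d)$,
$\pi_V$ is the orthogonal projection on $V$, and $\kappa$ is the value of $\Fav$ on a $d$-dimensional unit cube.
For $n=2$ and $d=1$, $\Fav(E)$ is the Favard length of $E$, up to normalization.
Equality holds for subsets of $d$-planes.

By the theorem of Besicovitch and Federer, $\Fav(E)$ vanishes exactly when $E$ is purely unrectifiable.
Much work has gone into quantitative forms of this fact
(\cite{Tao,MO,Orp,Dab}, see also \cite{CDD}).
The opposite regime, in which the \emph{Favard defect}
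\[
\D(E)\coloneqq\kappa\,\H^d(E)-\Fav(E)
\]
is small, was studied by Chang, D\k{a}browski, Orponen, and Villa \cite{CDOV}.
They proved that, if $n=2$, $E\subset B(0,1)$, and $\D(E)\leq c\,\eps^{70}$,
then some $\eps$-Lipschitz graph covers $E$ up to length $\eps$.
No density or regularity assumption is made on $E$.
Their theorem leaves open what the right exponent is, and whether anything similar holds
for surfaces or in higher codimension.
To our knowledge, neither question has been answered since.

We answer both. For all $n$ and $d$, if $E\subset B(0,1)$ and $\D(E)\leq\delta$ with $\delta\in(0,1]$,
then for each $\alpha\in(0,1]$ there is an $\alpha$-Lipschitz graph $\Gamma$ such that
\[
\H^d(E)^{s}\,\H^d(E\setminus\Gamma)\leq C\,\frac{\sqrt\delta}{\alpha},
\qquad
s\coloneqq\begin{cases}1/2&\text{if }d=1,\\ 1&\text{if }d\geq2.\end{cases}
\]
The estimate is sharp in all its parameters.
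In particular, the exponent $70$ can be replaced by $5$ for curves and by $6$ when $d\geq2$,
and by nothing smaller (see Theorem \ref{thm:main}).
As an application, we improve in every dimension the classical lower bound on the size
of a set that blocks all lines through a convex body (see Corollary \ref{cor:opaque}).

Our view of the defect as a Jensen deficit comes from the work of Chambolle, Novaga, and Pagliari \cite{CNP}
on the rate of convergence of the Bourgain--Brezis--Mironescu functionals.
They treat the deficit in Jensen's inequality as an energy in its own right.
They slice it into nonnegative deficits on lines, bound it from below by a double integral of the longitudinal
increments $(\nabla u(y)-\nabla u(x))\cdot(y-x)$, and extract the regularity of $u$ from that bound.
The Favard defect is a deficit of the same kind.
Indeed, if $E$ is the graph of $u\in C^1([0,1])$, then $\D(E)$ lies between $\kappa/2$ and $\kappa$ times
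\[
\int_0^1f(u')\,dt-f\left(\int_0^1u'\,dt\right),\qquad f(t)\coloneqq\sqrt{1+t^2}.
\]
For a general set, we use two quantities that resemble the two halves of the longitudinal increment:
the distance $h(x,y)$ of $y$ from the tangent plane at $x$, and $h(y,x)$.

In codimension one, the integral of $h(x,y)h(y,x)/|x-y|^{d+2}$ counts the pairs of points of $E$
on a random line. Identities of this type are classical \cite{Pohl}, and they appear in \cite{CDOV,Ste}.
However, a line that meets $E$ in $N\geq1$ points contributes $N(N-1)$ to that integral and only $N-1$ to the defect.
Our main step is to show that the defect nevertheless controls a truncated maximal version of the integral, with no loss.
The argument is a quantitative form of Besicovitch's alternative,
a tool that is also used in \cite{CDOV}.

In Section \ref{sec:lower} we prove this lower bound (Theorem \ref{thm:lower}),
first in codimension one and then in general by averaging.
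In Section \ref{sec:graph} we deduce the covering theorem.
There we keep the two-stage plan of \cite{CDOV}, in which one first covers the pieces of $E$ with almost
constant tangent and then compares pieces with different tangents.
The passage from conical density bounds to Lipschitz graphs is in the spirit of \cite{MO}.

\section{Lower bound on the Favard defect}\label{sec:lower}
All balls are closed, and $c$, $C$ denote positive constants that depend only on $n$ and $d$.
For a linear subspace $T$ we write $\tau_T$ for a unit simple multivector spanning it.
If $V,T\in G(n,d)$, the Jacobian of $\pi_V$ on $T$ is $J(V,T)=|\langle\tau_V,\tau_T\rangle|$,
and $\int J(V,T)\,d\gamma(V)=\kappa$.

We use some classical facts, for which we refer to \cite{Fed,Mat}.
A measurable set $E$ with $\H^d(E)<\infty$ is the disjoint union of a rectifiable set $E_r$ and
a purely unrectifiable set $E_u$, and $\H^d(\pi_VE_u)=0$ for $\gamma$-a.e.\ $V$. Hence
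\begin{equation}\label{eq:split}
\D(E)=\D(E_r)+\kappa\,\H^d(E_u).
\end{equation}

In the rest of the section $E$ is rectifiable and has finite measure, and $\mu$ is the restriction of $\H^d$ to $E$.
After discarding a null set, we may suppose that $E$ is $\sigma$-compact and that
the approximate tangent plane $T_x\in G(n,d)$ is defined for all $x\in E$ and is a Borel function of $x$.
We set
\[
N_V(\xi)\coloneqq\#\big(E\cap\pi_V^{-1}(\xi)\big)\qquad\text{for }\xi\in V.
\]
The area formula states that, for Borel $g\geq0$,
\begin{equation}\label{eq:area}
\int_Eg(\pi_Vx)\,J(V,T_x)\,d\mu(x)=\int_Vg\,N_V\,d\H^d.
\end{equation}
Finally, for $x,y\in E$, we put $h(x,y)\coloneqq\dist(y-x,T_x)$ and
\[
\Lambda(x)\coloneqq\sup_{r>0}\frac1{r^{d+2}}\int_{B(x,r)}h(x,y)\,h(y,x)\,d\mu(y).
\]

\begin{thm}\label{thm:lower}
If $E\subset\R^n$ is rectifiable and $\H^d(E)<\infty$, then
\[
\int_E\min\{1,\Lambda\}\,d\mu\leq C\,\D(E).
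\]
\end{thm}

Lemma \ref{lem:slicing} shows that the defect controls the integral of a certain function $b$.
Lemma \ref{lem:codim1} is the main step towards the pointwise bound $\min\{1,\Lambda\}\leq Cb$.

\subsection{Slicing}
We call $V\in G(n,d)$ \emph{crowded} at $x\in E$ if
\[
N_V(\pi_Vx)\geq2\qquad\text{or}\qquad
\fint_{V\cap B(\pi_Vx,\rho)}N_V\,d\H^d>2\quad\text{for some }\rho>0.
\]
The first condition defines a $\sigma$-compact set of pairs $(x,V)$ and, by \eqref{eq:area}, the second one defines a Borel set.
We let
\[
b(x)\coloneqq\int_{\{V\text{ crowded at }x\}}J(V,T_x)\,d\gamma(V).
\]

\begin{lemma}[Slicing]\label{lem:slicing}
We have
\begin{equation}\label{eq:slicing}
\D(E)=\int_{G(n,d)}D_V\,d\gamma(V),\qquad\text{where }D_V\coloneqq\int_V(N_V-1)^+\,d\H^d,
\end{equation}
and $\int_Eb\,d\mu\leq C\,\D(E)$.
\end{lemma}

\begin{proof}
By \eqref{eq:area}, the mean of $\int_VN_V$ over $V$ is $\kappa\,\mu(E)$.
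Since $\H^d(\pi_VE)=\int_V\min\{N_V,1\}$, formula \eqref{eq:slicing} follows.

Let $\Omega_V$ be the set of points $\xi\in V$ such that $N_V(\xi)\geq2$, or the mean of $N_V$ on some ball
centered at $\xi$ exceeds $2$.
At such a point, either $(N_V-1)^+$ or its Hardy--Littlewood maximal function is at least $1$.
The weak type inequality gives $\H^d(\Omega_V)\leq CD_V$, and so
\[
\int_{\{x\,:\,V\text{ crowded at }x\}}J(V,T_x)\,d\mu(x)=\int_{\Omega_V}N_V\,d\H^d\leq\H^d(\Omega_V)+D_V\leq CD_V.
\]
We conclude by integrating in $V$.
\end{proof}

\subsection{The estimate in codimension one}
Fix $U\in G(n,d+1)$. For $y\in E$ we define the vector $\nu_y$ by
\begin{equation}\label{eq:nu}
\nu_y\cdot z=\langle\tau_{T_y}\wedge z,\tau_U\rangle\qquad\text{for all }z\in\R^n.
\end{equation}
Then $\nu_y\in U$ and $|\nu_y|\leq1$; its sign will play no role.
When $n=d+1$, it is the unit normal to $E$.
For $w\in U\setminus\{0\}$ we put $V_w\coloneqq U\cap w^\perp$.
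Since $\tau_U=\pm\tau_{V_w}\wedge w/|w|$, we have
\begin{equation}\label{eq:J}
J(V_w,T_y)=\frac{|\nu_y\cdot w|}{|w|}.
\end{equation}

Suppose that $0\in E$, let $\mathbb S_U$ be the unit sphere of $U$, and set
\[
I_U\coloneqq\int_{B(0,1)}|\nu_0\cdot y|\,|\nu_y\cdot y|\,d\mu(y),
\qquad
b_U\coloneqq\fint_{\mathbb S_U}\chi_{\{V_e\text{ crowded at }0\}}\,|\nu_0\cdot e|\,d\H^d(e).
\]

\begin{lemma}[Pointwise bound]\label{lem:codim1}
We have $\min\{|\nu_0|,I_U\}\leq C\,b_U$.
\end{lemma}

\begin{proof}
We first record that there is $c_0>0$ such that, for every $d$-dimensional cube $Q$ and all affine functions $f$, $g$,
\begin{equation}\label{eq:affine}
\fint_Q|fg|\geq c_0\sup_Q|f|\,\sup_Q|g|.
\end{equation}
Indeed, we may take for $Q$ the unit cube and normalize both suprema to $1$.
The left-hand side is then a positive continuous function on a compact set.

Choose orthonormal coordinates in $U$.
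The points $y$ with $\pi_Uy=0$ do not contribute to $I_U$.
For the other points of $E\cap B(0,1)$ we write
\[
\pi_Uy=t(y)\,w(y),\qquad\text{with }t(y)\in(0,1]\text{ and }w(y)\in\partial[-1,1]^{d+1}.
\]
We treat each face of this cube separately. Let $Y$ be the set of those $y$ for which
$w(y)$ lies in a given face, say $\{w_{d+1}=1\}$. It suffices to show that
\begin{equation}\label{eq:face}
|\nu_0|\leq Cb_U\qquad\text{or}\qquad\int_Y|\nu_0\cdot y|\,|\nu_y\cdot y|\,d\mu(y)\leq Cb_U.
\end{equation}

Let $Q_0\coloneqq[-2,2)^d\times\{1\}$, endowed with the $d$-dimensional Lebesgue measure $dw$.
Let $\sigma$ be the image under $y\mapsto w(y)$ of the measure $|\nu_y\cdot w(y)|\,d\mu(y)$ on $Y$.
Since $t(y)\leq1$, the integral in \eqref{eq:face} is at most $\int|\nu_0\cdot w|\,d\sigma(w)$.
Put
\[
A\coloneqq\{w\in Q_0:V_w\text{ is crowded at }0\}.
\]
The map $w\mapsto w/|w|$ is bi-Lipschitz on $Q_0$, so
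\begin{equation}\label{eq:A}
\int_A|\nu_0\cdot w|\,dw\leq Cb_U.
\end{equation}
If $y\in Y$, then $y$ and $0$ are distinct points of $E$ with the same projection on $V_{w(y)}$.
Hence $\sigma$ is concentrated on $A$.

We claim that there is $K=K(d)$ such that every dyadic subcube $Q$ of $Q_0$ with $\sigma(Q)>K|Q|$ satisfies
\begin{equation}\label{eq:claim}
\int_{A\cap Q}|\nu_0\cdot w|\,dw\geq\frac{c_0}2\,a_Q\,|Q|,
\qquad\text{where }a_Q\coloneqq\sup_{w\in Q}|\nu_0\cdot w|.
\end{equation}
To see this, let $Y_Q\coloneqq\{y\in Y:w(y)\in Q\}$ and
\[
p(w)\coloneqq\int_{Y_Q}|\nu_y\cdot w|\,d\mu(y),\qquad
S\coloneqq\int_{Y_Q}\sup_{w\in Q}|\nu_y\cdot w|\,d\mu(y).
\]
Then $K|Q|<\sigma(Q)\leq S<\infty$, and $p\leq S$ on $Q$. By \eqref{eq:affine} and Fubini's Theorem,
\[
\int_Qp(w)\,|\nu_0\cdot w|\,dw\geq c_0\,a_Q\,S\,|Q|.
\]
The set where $p\leq c_0S/2$ accounts for at most half of the right-hand side.
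Thus $Q'\coloneqq\{w\in Q:p(w)>c_0S/2\}$ satisfies
\[
\int_{Q'}|\nu_0\cdot w|\,dw\geq\frac{c_0}2\,a_Q\,|Q|,
\]
and it remains to check that $Q'\subset A$.
Let $w\in Q'$ and $\rho\coloneqq\diam Q$. For $y\in Y_Q$ we have
\[
|\pi_{V_w}y|=t(y)\,\big|\pi_{V_w}(w(y)-w)\big|\leq\rho.
\]
Therefore, by \eqref{eq:area} and \eqref{eq:J},
\[
\int_{V_w\cap B(0,\rho)}N_{V_w}\,d\H^d\geq\frac{p(w)}{|w|}\geq cK\rho^d.
\]
If $K$ is large enough, $V_w$ is crowded at $0$. The claim is proved.

If $\sigma(Q_0)>K|Q_0|$, we apply \eqref{eq:claim} to $Q_0$.
Since $a_{Q_0}\geq c|\nu_0|$, \eqref{eq:A} gives the first alternative in \eqref{eq:face}.

Otherwise, let $Q_1,Q_2,\dots$ be the maximal dyadic subcubes of $Q_0$ with $\sigma(Q_j)>K|Q_j|$,
and let $R\coloneqq Q_0\setminus\bigcup_{j\geq1}Q_j$.
By maximality, $\sigma(Q_j)\leq2^dK|Q_j|$.
Every dyadic cube $Q$ that meets $R$ has $\sigma(Q)\leq K|Q|$, and hence $\sigma\leq K\,dw$ on $R$.
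Using that $\sigma$ is concentrated on $A$, and then \eqref{eq:claim}, we find
\[
\int|\nu_0\cdot w|\,d\sigma
\leq2^dK\sum_{j\geq1}a_{Q_j}|Q_j|+K\int_{A\cap R}|\nu_0\cdot w|\,dw
\leq C\int_A|\nu_0\cdot w|\,dw.
\]
Together with \eqref{eq:A}, this yields the second alternative.
\end{proof}

\subsection{Arbitrary codimension}
The general case follows by averaging over $U$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By Lemma \ref{lem:slicing}, it is enough to prove that $\min\{1,\Lambda(x)\}\leq Cb(x)$ for all $x\in E$.
Both sides are invariant under translations and dilations of $E$.
So we may take $x=0$, and we have to show that
\[
\min\{1,I\}\leq Cb(0),\qquad\text{where }I\coloneqq\int_{B(0,1)}h(0,y)\,h(y,0)\,d\mu(y).
\]

Let $dU$ be the invariant probability measure on $G(n,d+1)$.
If $U$ and $e\in\mathbb S_U$ are chosen uniformly, then $V_e$ has law $\gamma$.
Hence, by \eqref{eq:J}, $\int b_U\,dU=b(0)$.

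By \eqref{eq:nu}, $|\nu_0\cdot y|\leq h(0,y)$ and $|\nu_y\cdot y|\leq h(y,0)$, so that $I_U\leq I$.
As $|\nu_0|\leq1$, Lemma \ref{lem:codim1} implies
\begin{equation}\label{eq:U}
\frac{|\nu_0|\,I_U}{\max\{1,I\}}\leq\min\{|\nu_0|,I_U\}\leq Cb_U.
\end{equation}

Now fix $y$ with $h(0,y)h(y,0)>0$. We can write
\[
\tau_{T_0}\wedge y=h(0,y)\,\omega_1,\qquad\tau_{T_y}\wedge y=h(y,0)\,\omega_2,
\]
where $\omega_1$, $\omega_2$ are unit simple $(d+1)$-vectors and $\omega_1=\tau_{T_0}\wedge v$ for a unit vector $v$.
In particular, $|\nu_0|\geq|\langle\omega_1,\tau_U\rangle|$.
The law of $|\langle\omega_i,\tau_U\rangle|$ depends only on $n$ and $d$, and it has no atom at $0$.
So there is $c>0$ such that both of these variables exceed $c$ with probability at least $1/2$. Consequently,
\[
\int|\nu_0|\,|\nu_0\cdot y|\,|\nu_y\cdot y|\,dU\geq\frac{c^3}2\,h(0,y)\,h(y,0).
\]
Integration in $y$ gives $\int|\nu_0|I_U\,dU\geq cI$.
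Since $I/\max\{1,I\}=\min\{1,I\}$, the conclusion follows by integrating \eqref{eq:U}.
\end{proof}

\section{Covering by a Lipschitz graph}\label{sec:graph}
An \emph{$\alpha$-Lipschitz graph} over $P\in G(n,d)$ is a set $\{p+g(p):p\in P\}$,
where $g\colon P\to P^\perp$ is $\alpha$-Lipschitz. When $P$ is not specified, it is arbitrary.
We endow $G(n,d)$ with the distance
\[
\varrho(P,T)\coloneqq\|\pi_P-\pi_T\|=\max\{\dist(v,T):v\in P,\ |v|=1\}\leq1.
\]
Recall that $s=1/2$ if $d=1$ and $s=1$ if $d\geq2$. We put $q\coloneqq4+2s$, so that $q=5$ or $q=6$ respectively.

\begin{thm}\label{thm:main}
Let $1\leq d<n$, and let $E\subset B(0,1)\subset\R^n$ be $\H^d$-measurable with $\H^d(E)<\infty$.
\begin{enumerate}
\item\label{it:1} If $\alpha,\delta\in(0,1]$ and $\D(E)\leq\delta$, there is an $\alpha$-Lipschitz graph $\Gamma$ such that
\[
\H^d(E)^s\,\H^d(E\setminus\Gamma)\leq C\,\frac{\sqrt\delta}{\alpha}.
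\]
\item\label{it:2} If $\eps\in(0,1]$ and $\D(E)\leq c\,\eps^q$, there is an $\eps$-Lipschitz graph $\Gamma$
such that $\H^d(E\setminus\Gamma)\leq\eps$.
\end{enumerate}
Both statements are optimal:
\begin{enumerate}
\setcounter{enumi}{2}
\item\label{it:3} If $0<\alpha\leq1/4$ and $0<\ell\leq m\leq1/4$, there is a compact set $E\subset B(0,1)$ with
\[
cm\leq\H^d(E)\leq Cm,\qquad\D(E)\leq C\alpha^2m^{2s}\ell^2,
\]
and $\H^d(E\setminus\Gamma)\geq c\,\ell$ for every $\alpha$-Lipschitz graph $\Gamma$.
In particular, \eqref{it:2} fails for every exponent smaller than $q$.
\end{enumerate}
\end{thm}

Until the proof of the theorem, we assume that $E\subset B(0,1)$ is rectifiable and that $\D(E)\leq\delta$
with $\delta\in(0,1]$, and we keep the notation of Section \ref{sec:lower}.
Since $\Fav(E)\leq C$, we have $\mu(E)\leq C$.
We shall use the defect only through Theorem \ref{thm:lower} and its consequence
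\begin{equation}\label{eq:pairs}
\int_E\int_E\frac{h(x,y)\,h(y,x)}{|x-y|^2}\,d\mu(y)\,d\mu(x)\leq C\delta.
\end{equation}
To obtain \eqref{eq:pairs}, note that the inner integral is at most $\mu(E)$, because the integrand is at most $1$.
By a decomposition in dyadic annuli, it is also at most $C\sum_{k\geq-1}2^{-kd}\Lambda(x)$.
Hence it is bounded by $C\min\{1,\Lambda(x)\}$.

\subsection{Pieces with almost constant tangent}
A subset of $E$ lies on a Lipschitz graph if none of its chords is steep.
Where $\Lambda$ is small, a steep chord forces low density, and we shall see that the points of low density carry little mass.

\begin{prop}\label{prop:graph}
Let $P\in G(n,d)$ and $\beta\in(0,1]$. Let $F\subset E$ be a Borel set such that
$\varrho(T_x,P)\leq\beta/10$ for all $x\in F$.
Then there is a $\beta$-Lipschitz graph $\Gamma$ over $P$ with
\[
\mu(F\setminus\Gamma)\leq C\,\frac{\sqrt\delta}{\beta}.
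\]
\end{prop}

\begin{proof}
Set $\lambda\coloneqq\sqrt\delta/\beta$. We may assume that $\mu(F)>\lambda$.
We write $z=z'+z''$ with $z'\in P$ and $z''\in P^\perp$, and we introduce the norm
\[
\|z\|\coloneqq\max\{|z'|,|z''|/\beta\},
\]
whose balls we denote by $B^*(x,r)$. Then $|z|\leq2\|z\|$ and
\begin{equation}\label{eq:h}
h(x,y)\geq|y''-x''|-\frac\beta{10}|y-x|\qquad\text{for }x,y\in F.
\end{equation}

We begin by confining $F$ to a set of bounded diameter for this norm.
If $x,y\in F$ and $|y''-x''|>\beta$, then $h(x,y)$ and $h(y,x)$ are at least $\beta/2$.
By \eqref{eq:pairs}, such pairs have $\mu\otimes\mu$-measure at most $C\lambda^2$.
As $\mu(F)>\lambda$, there is $x_0\in F$ for which
\[
F_1\coloneqq\{y\in F:|y''-x_0''|\leq\beta\}\qquad\text{satisfies}\qquad\mu(F\setminus F_1)\leq C\lambda.
\]
Note that $\|x-y\|\leq2$ for $x,y\in F_1$.

Call $z\neq0$ \emph{steep} if $|z''|\geq\beta|z'|$, that is, if $\|z\|=|z''|/\beta$.
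Let $x,y\in F$ be such that $y-x$ is steep, and let $\rho\coloneqq\|y-x\|$.
Every $\tilde y\in F\cap B^*(y,\rho/4)$ satisfies $|\tilde y''-x''|\geq3\beta\rho/4$ and $|\tilde y-x|\leq5\rho/2$.
By \eqref{eq:h}, both $h(x,\tilde y)$ and $h(\tilde y,x)$ are at least $\beta\rho/2$.
Taking $r=5\rho/2$ in the definition of $\Lambda$, we get
\begin{equation}\label{eq:steep}
\Lambda(x)\geq c_1\beta^2\,\frac{\mu(F\cap B^*(y,\rho/4))}{(\rho/4)^d},
\qquad c_1\coloneqq\frac{10^{-d}}{25}.
\end{equation}
We set
\[
G\coloneqq\{x\in F_1:\Lambda(x)<c_1\beta^2\lambda\}.
\]
Since $\beta^2\lambda\leq1$, Theorem \ref{thm:lower} gives $\mu(F_1\setminus G)\leq C\delta/(\beta^2\lambda)=C\lambda$.

We say that a radius $r\in(0,1]$ is \emph{light} at $y$ if $\mu(F\cap B^*(y,r))<\lambda r^d$. By \eqref{eq:steep},
\begin{equation}\label{eq:light}
\text{if $x,y\in G$ and $y-x$ is steep, then $\|y-x\|/4$ is light at $x$ and at $y$.}
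\end{equation}
Let $L$ be the set of points of $G$ that have a light radius.
No difference of two points of $G\setminus L$ is steep.
By Kirszbraun's Theorem, $G\setminus L$ is contained in a $\beta$-Lipschitz graph over $P$.
It remains to show that $\mu(L)\leq C\lambda$.

For $y\in L$, choose a light radius $r_y$ such that all light radii at $y$ are at most $2r_y$.
The $5r$-covering lemma provides points $y_i\in L$, with radii $r_i\coloneqq r_{y_i}$, such that
the balls $B^*(y_i,r_i/5)$ are disjoint and the balls $B^*(y_i,r_i)$ cover $L$. Thus
\[
\mu(L)\leq\lambda\sum_ir_i^d.
\]
Consider the discs $\Delta_i\coloneqq P\cap B(y_i',r_i/5)$, which lie in $B(0,2)$.
If $\Delta_i$ meets $\Delta_j$ and $i\neq j$, then
\[
|y_i'-y_j'|\leq\frac{r_i+r_j}5<\|y_i-y_j\|,
\]
so $y_i-y_j$ is steep. By \eqref{eq:light} and the choice of the radii,
$\|y_i-y_j\|\leq8\min\{r_i,r_j\}$, and in particular $r_j\geq r_i/40$.
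Hence, for fixed $i$, the balls $B^*(y_j,r_i/200)$ that correspond to such indices $j$ are disjoint
and contained in $B^*(y_i,9r_i)$.
A comparison of volumes shows that there are at most $C$ of them.
So the discs $\Delta_i$ have bounded overlap, and $\sum_ir_i^d\leq C$.
\end{proof}

\subsection{Oscillation of the tangent and proof of the main result}
We now compare two pieces with different tangents. This is where curves and surfaces behave differently.

\begin{lemma}[Two pieces]\label{lem:two}
Let $P_1,P_2\in G(n,d)$ with $\theta\coloneqq\varrho(P_1,P_2)>0$.
For $i=1,2$, let $F_i\subset E$ be a Borel set on which $\varrho(T_x,P_i)\leq\theta/100$, and let $m_i\coloneqq\mu(F_i)$.
If $m_2\leq m_1$, then
\[
m_1^s\,m_2\leq C\,\frac{\sqrt\delta}{\theta}.
\]
\end{lemma}

\begin{proof}
Since $m_1\leq C$, we may assume that $m_2$ exceeds a large multiple of $\sqrt\delta/\theta$.
Then Proposition \ref{prop:graph} yields Borel sets $F_i'\subset F_i$, with $\mu(F_i')\geq m_i/2$,
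that lie on $(\theta/10)$-Lipschitz graphs over $P_i$.

We claim that, for $x\in F_1'$ and $t>0$,
\begin{equation}\label{eq:transv}
\mu(\{y\in F_2':h(x,y)\leq t\})\leq C\,\frac t\theta.
\end{equation}
Pick a unit vector $v\in P_2$ with $\dist(v,P_1)=\theta$.
Let $y$, $\tilde y$ be two points of the set in \eqref{eq:transv} such that $\pi_{P_2}(y-\tilde y)=av$ with $a\in\R$.
Then $|y-\tilde y-av|\leq\theta|a|/10$, whence
\[
2t\geq\dist(y-\tilde y,T_x)\geq\left(\theta-\frac\theta{100}-\frac\theta{10}\right)|a|\geq\frac{\theta|a|}2.
\]
So the projection of the set on $P_2$ meets each line parallel to $v$ in a set of diameter at most $4t/\theta$.
This projection lies in the unit ball, and $\pi_{P_2}$ has a $2$-Lipschitz inverse on the graph.
Fubini's Theorem gives \eqref{eq:transv}.

By \eqref{eq:transv}, for each $x\in F_1'$ we have $h(x,y)\geq c\theta m_2$ for $y$ in at least three quarters of $F_2'$.
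Symmetrically, for each $y\in F_2'$ we have $h(y,x)\geq c\theta m_1$ for $x$ in at least three quarters of $F_1'$.
Hence both bounds hold on a set $Z\subset F_1'\times F_2'$ of measure at least $m_1m_2/8$.
Restricting \eqref{eq:pairs} to $Z$, we obtain $\theta^2m_1^2m_2^2\leq C\delta$, which is the assertion for $d\geq2$.

If $d=1$, then $h(x,y)/|x-y|$ is the distance in $G(n,1)$ between $T_x$ and the line spanned by $x-y$.
By the triangle inequality, on $Z$ we have
\[
\frac{h(x,y)+h(y,x)}{|x-y|}\geq\varrho(T_x,T_y)\geq\frac\theta2.
\]
So the larger of $h(x,y)$ and $h(y,x)$ is at least $\theta|x-y|/4$, while the smaller is at least $c\theta m_2$.
Now \eqref{eq:pairs} gives $\theta^2m_1m_2^2\leq C\delta$.
\end{proof}

\begin{prop}\label{prop:tangent}
Suppose that $m\coloneqq\mu(E)>0$, and let $\theta_k\coloneqq2^{-k}$.
There is $C_*=C_*(n,d)$ such that, for every integer $k\geq0$, some $P_k\in G(n,d)$ satisfies
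\[
\mu(\{x\in E:\varrho(T_x,P_k)>\theta_k\})\leq C_*\,\eta_k,
\qquad\text{where }\eta_k\coloneqq\frac{\sqrt\delta}{\theta_k\,m^s}.
\]
\end{prop}

\begin{proof}
We argue by induction. For $k=0$ the set is empty.
Assume that $P_k$ has been found. If $C_*\eta_{k+1}\geq m$, any plane can serve as $P_{k+1}$.
Otherwise $C_*\eta_k<m/2$, so the points with $\varrho(T_x,P_k)\leq\theta_k$ have measure at least $m/2$.

Cover the ball of radius $\theta_k$ about $P_k$ by balls of radius $\theta_k/400$ with centers $S_1,\dots,S_M$,
where $M\leq C$. Let
\[
F_j\coloneqq\{x\in E:\varrho(T_x,S_j)\leq\theta_k/400\},
\]
labeled so that $F_1$ has the largest measure. Then $\mu(F_1)\geq cm$, and we set $P_{k+1}\coloneqq S_1$.

If $F_j$ contains a point $x$ with $\varrho(T_x,S_1)>\theta_{k+1}$, then $\varrho(S_1,S_j)\geq\theta_k/4$.
Lemma \ref{lem:two} applies to $F_1$ and $F_j$, and it gives $\mu(F_j)\leq C\eta_k$.
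Summing over such $j$, we find
\[
\mu(\{x\in E:\varrho(T_x,P_{k+1})>\theta_{k+1}\})\leq C_*\eta_k+C'\eta_k,
\]
with $C'$ independent of $C_*$. Since $\eta_{k+1}=2\eta_k$, the choice $C_*=C'$ closes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\eqref{it:1} We have $\H^d(E)\leq C$ and, by \eqref{eq:split}, $\H^d(E_u)\leq\delta/\kappa$ and $\D(E_r)\leq\delta$.
If $\H^d(E_r)\leq\H^d(E_u)$, then $\H^d(E)\leq C\delta$ and any graph will do.
Otherwise $m\coloneqq\H^d(E_r)$ is at least $\H^d(E)/2$.
Choose $k$ with $\theta_k\leq\alpha/10<2\theta_k$, and let $P_k$ be given by Proposition \ref{prop:tangent} for $E_r$.
We apply Proposition \ref{prop:graph}, with $\beta=\alpha$, to $F\coloneqq\{x\in E_r:\varrho(T_x,P_k)\leq\theta_k\}$.
The resulting graph satisfies
\[
\H^d(E\setminus\Gamma)\leq\frac\delta\kappa+C\frac{\sqrt\delta}{\alpha\,m^s}+C\frac{\sqrt\delta}\alpha
\leq C\frac{\sqrt\delta}{\alpha\,m^s}.
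\]

\eqref{it:2} There is nothing to prove if $\H^d(E)\leq\eps$.
Otherwise we use \eqref{it:1} with $\alpha=\eps$ and $\delta=c\,\eps^q$.
It gives $\H^d(E\setminus\Gamma)\leq C\sqrt c\,\eps^{q/2-1-s}=C\sqrt c\,\eps$, and we take $c$ small.

\eqref{it:3} We construct $E=F_1\cup F_2$ inside a subspace $U=\R^{d+1}$.
Let $\phi\in(0,\pi/2)$ satisfy $\sin\phi=3\alpha$, and let
\[
\Sigma\coloneqq\{t(\cos\phi,\sin\phi):0\leq t\leq\ell\}\subset\R^2.
\]
If $d=1$, we take
\[
F_1\coloneqq[-1/2-m,-1/2]\times\{0\},\qquad F_2\coloneqq\Sigma.
\]
If $d\geq2$, we let $W_\pm\coloneqq B(\pm e_1/4,1/8)\subset\R^{d-1}$ and take the two ribbons
\[
F_1\coloneqq W_+\times[0,m]\times\{0\},\qquad F_2\coloneqq W_-\times\Sigma.
\]
In both cases $F_1$ and $F_2$ are flat, their measures are comparable to $m$ and $\ell$, and $\dist(F_1,F_2)\geq1/4$.
Moreover, for $x\in F_1$ and $y\in F_2$,
\[
h(x,y)\leq3\alpha\ell,\qquad h(y,x)\leq3\alpha\,m^{2s-1}.
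\]

If an $\alpha$-Lipschitz graph over $P$ meets $F_i$ in positive measure, then, by looking at a density point
of the intersection, we see that the plane of $F_i$ is within distance $\alpha$ of $P$.
The planes of $F_1$ and $F_2$ are at distance $3\alpha$.
So the graph misses almost all of one of the two pieces, and $\H^d(E\setminus\Gamma)\geq c\,\ell$.

To estimate the defect, suppose first that $n=d+1$.
By \eqref{eq:slicing}, only the lines that meet both pieces contribute.
We parametrize them by the points $x\in F_1$ and $y\in F_2$.
The factor $J$ in \eqref{eq:area} is $h(x,y)/|x-y|$, and the radial projection from $x$ has Jacobian
$h(y,x)/|x-y|^{d+1}$ on $F_2$. Therefore
\[
\D(E)\leq C\int_{F_1}\int_{F_2}\frac{h(x,y)\,h(y,x)}{|x-y|^{d+2}}\,d\mu(y)\,d\mu(x)\leq C\alpha^2m^{2s}\ell^2.
\]
If $n>d+1$, then for a.e.\ $V$ the kernel of $\pi_V$ in $U$ is a line $\R e$, which is uniformly distributed in $U$.
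On $U$, the map $\pi_V$ is the composition of $\pi_{U\cap e^\perp}$ with an injective linear contraction.
Hence $D_V\leq D_{U\cap e^\perp}$, and the same bound holds.

The last assertion follows by taking $\alpha=\eps$ small and $m=\ell$ equal to a large multiple of $\eps$.
\end{proof}

\begin{rmk}
The exponents $5$ and $6$ are dictated by sets of small measure.
Among sets whose measure is bounded below by a fixed small constant, statements \eqref{it:1} and \eqref{it:3} show that
the sharp relation is $\eps\approx\delta^{1/4}$, for all $n$ and $d$.
\end{rmk}

\subsection{An application to opaque sets}
Let $d=n-1$. A set is \emph{opaque} for a convex body $K\subset\R^n$ if it meets every line that meets $K$.
By Cauchy's formula, its $\H^{n-1}$-measure is at least $\frac12\H^{n-1}(\partial K)$; in the plane this bound is due to Jones \cite{Jones}.
Planar improvements were obtained by Kawamura, Moriyama, Otachi, and Pach \cite{KMOP} for all bodies other than triangles,
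and by Izumi \cite{Izu} for the equilateral triangle.
Theorem \ref{thm:main} gives a uniform improvement in every dimension.

\begin{cor}\label{cor:opaque}
If $E$ is $\H^{n-1}$-measurable and opaque for a convex body $K\subset\R^n$ of volume $|K|>0$, then
\[
\H^{n-1}(E)\geq\frac12\,\H^{n-1}(\partial K)+c\,\frac{|K|^2}{(\diam K)^{n+1}}.
\]
\end{cor}

\begin{proof}
We may assume that $E$ has finite measure.
After discarding $E_u$, the set $E$ is rectifiable and meets almost every line that meets $K$.
Let $N(l)\coloneqq\#(E\cap l)$, and normalize the invariant measure $dl$ on lines so that the integral of $N$
is the $\H^{n-1}$-measure of the set. Then
\[
X(E,K)\coloneqq\H^{n-1}(E)-\frac12\H^{n-1}(\partial K)=\int\big(N(l)-\chi_{\{l\cap K\neq\emptyset\}}\big)\,dl,
\]
and the integrand is nonnegative.

Fix $\rho\in(0,1/n)$ so small that, for every $x\notin B(0,1)$, the directions of the lines through $x$
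that meet $B(0,n\rho)$ have probability at most $\kappa/2$.
By John's Theorem, there is an affine map $\Phi$, with linear part $L$, such that $B(0,\rho)\subset\Phi(K)\subset B(0,n\rho)$.
At a line of unit direction $e$, the map $\Phi$ multiplies $dl$ by
\[
|\det L|^2\,|Le|^{-n-1}\leq C\,|K|^{-2}(\diam K)^{n+1}.
\]
So it is enough to prove that $X\coloneqq X(E,K)\geq c$ when $B(0,\rho)\subset K\subset B(0,n\rho)$.

By the choice of $\rho$ and \eqref{eq:area}, the lines that miss $K$ account for at least half of the measure of
$E\setminus B(0,1)$. Hence $\H^{n-1}(E\setminus B(0,1))\leq2X$.
Also, $\D(E\cap B(0,1))\leq\kappa X$ by \eqref{eq:slicing}.
Let $0<\eps\leq\rho/8$, and suppose that $X\leq c\,\eps^6$ with $c$ small.
By Theorem \ref{thm:main}, there is an $\eps$-Lipschitz graph $\Gamma$ such that
$\Gamma_1\coloneqq\Gamma\cap B(0,1)$ covers $E$ up to measure $\eps+2X$.

The set $\Gamma_1$ lies within distance $2\eps$ of a hyperplane $H$, with unit normal $\nu$.
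The body $K$ contains a ball of radius $\rho/4$ at distance at least $\rho/2$ from $H$.
The lines that meet this ball and whose direction satisfies $|e\cdot\nu|<\rho/8$ do not meet $\Gamma_1$,
and their measure is a constant $c_2=c_2(n)>0$.
Almost all of them meet $E\setminus\Gamma_1$, so $c_2\leq\eps+2X$.
With $\eps\coloneqq\min\{\rho/8,c_2/2\}$ we conclude that $X\geq\min\{c\,\eps^6,c_2/4\}$.
\end{proof}

\begin{rmk}
The last term in Corollary \ref{cor:opaque} has the right order for flat bodies.
If $K$ is a right circular cone with base of radius $1$ and height $t\leq1$, its lateral surface is opaque.
The area of this surface exceeds $\frac12\H^{n-1}(\partial K)$ by at most $Ct^2$, and $|K|^2$ is comparable to $t^2$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{CNP} A. Chambolle, M. Novaga, and V. Pagliari,
\emph{On the convergence rate of some nonlocal energies}, Nonlinear Anal. \textbf{200} (2020), 112016.

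\bibitem{CDD} A. Chang, D. D\k{a}browski, and G. Del Nin,
\emph{Favard length of non-homogeneous random disc-like Cantor sets}, arXiv:2609.33557.

\bibitem{CDOV} A. Chang, D. D\k{a}browski, T. Orponen, and M. Villa,
\emph{Structure of sets with nearly maximal Favard length}, Anal. PDE \textbf{17} (2024), 1473--1500.

\bibitem{Dab} D. D\k{a}browski, \emph{Favard length and quantitative rectifiability}, arXiv preprint (2024).

\bibitem{Fed} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{Izu} T. Izumi, \emph{Improving the lower bound on opaque sets for equilateral triangle},
Discrete Appl. Math. \textbf{213} (2016), 130--138.

\bibitem{Jones} R. E. D. Jones, \emph{Opaque sets of degree $\alpha$}, Amer. Math. Monthly \textbf{71} (1964), 535--537.

\bibitem{KMOP} A. Kawamura, S. Moriyama, Y. Otachi, and J. Pach,
\emph{A lower bound on opaque sets}, Comput. Geom. \textbf{80} (2019), 13--22.

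\bibitem{MO} H. Martikainen and T. Orponen,
\emph{Characterising the big pieces of Lipschitz graphs property using projections},
J. Eur. Math. Soc. \textbf{20} (2018), 1055--1073.

\bibitem{Mat} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{Orp} T. Orponen, \emph{Plenty of big projections imply big pieces of Lipschitz graphs},
Invent. Math. \textbf{226} (2021), 653--709.

\bibitem{Pohl} W. F. Pohl, \emph{Some integral formulas for space curves and their generalization},
Amer. J. Math. \textbf{90} (1968), 1321--1345.

\bibitem{Ste} S. Steinerberger, \emph{Quadratic Crofton and sets that see themselves as little as possible},
Monatsh. Math. (2024).

\bibitem{Tao} T. Tao, \emph{A quantitative version of the Besicovitch projection theorem via multiscale analysis},
Proc. Lond. Math. Soc. \textbf{98} (2009), 559--584.

\end{thebibliography}

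\end{document}
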